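\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\dist}{\delta}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\code}{\mathrm{code}}
\newcommand{\tO}{\widetilde{O}}

\title{On the Optimal Size of Pairwise Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A pairwise spanner of an undirected unweighted $n$-node graph is a subgraph that approximates the distances of $p$ prescribed pairs of nodes. Cygan, Grandoni and Kavitha showed that $\tO(np^{1/4})$ edges suffice for additive stretch $O(\log n)$, and the stretch was later reduced to $6$. A matching lower bound was known at $p=n^{4/3-o(1)}$, where the bound meets that of all-pairs spanners.

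We prove that $np^{1/4}$ is optimal, up to a factor $n^{o(1)}$, for all $n^{21/16}\le p\le n^{4/3}$ and every additive stretch from $6$ to $n^{o(1)}$. We also prove that the two $\tO(n\sqrt{s})$ bounds of the same authors are optimal up to such a factor: for $s$ terminals and additive stretch $2$ whenever $s\ge n^{21/32}$, and for $s$ sources and logarithmic additive stretch whenever $s\le n^{2/3}$. Finally, we construct sparser sourcewise spanners. For $k\ge 3$ and $s\le n^{2/3}$, additive stretch $2k$ is achievable with $\tO(kn\sqrt{s}\,(n/s^{3/2})^{1/\nu})$ edges, where $\nu=2k+1-\frac{2}{k-1}$. No $\nu>2k+1$ is possible.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is an undirected unweighted graph on $n$ nodes and $\dist_G$ is its distance function. For $\cP\subseteq V\times V$, a subgraph $H$ is an \emph{$(\alpha,\beta)$ $\cP$-spanner} if $\dist_H(u,v)\le \alpha\,\dist_G(u,v)+\beta$ for all $(u,v)\in\cP$. Its \emph{size} is its number of edges. We study the purely-additive case $\alpha=1$ and call $\beta$ the \emph{additive stretch}. The spanner is \emph{subsetwise} if $\cP=S\times S$ and \emph{sourcewise} if $\cP=S\times V$. We use $p$ and $s$ for upper bounds on $|\cP|$ and $|S|$.

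Cygan, Grandoni and Kavitha \cite{CGK13} constructed pairwise spanners of size $\tO(np^{1/4})$ and sourcewise spanners of size $\tO(n\sqrt s)$, both with additive stretch $O(\log n)$, and $(1,2)$ subsetwise spanners of size $O(n\sqrt s)$. The stretch in the first result has since been lowered to $6$ \cite{Kav17,Bod22}. For $n^{4/5}\le p\le n^{4/3}$, however, its size has not been improved polynomially, even if the additive stretch may be $n^{o(1)}$. As far as we know, the only matching lower bound in this range is at the endpoint $p=n^{4/3-o(1)}$ \cite{AB17}. There the spanner has about one edge per pair, whereas a matching bound for smaller $p$ must force polynomially many edges per pair.

We show that each of the three size bounds is optimal on an interval of exponents. We also improve the sourcewise trade-off for constant stretch.

\subsection{Our Results and Techniques}

Our main result concerns arbitrary sets of pairs (Section \ref{sec:pairwise}).

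\begin{theorem}\label{thm:pairwise} {\bf (pairwise)}
For every $\eps>0$ there is $\eta>0$ such that the following holds for all large $n$ and all $n^{21/16}\le p\le n^{4/3}$. Some $n$-node graph has a set $\cP$ of at most $p$ pairs for which every $(1,n^{\eta})$ $\cP$-spanner has size at least $n^{1-\eps}p^{1/4}$.
\end{theorem}

We derive it from a stronger statement about subsetwise spanners (Section \ref{sec:subset}).

\begin{theorem}\label{thm:subset} {\bf (subsetwise)}
For every $\eps>0$ there is $\eta>0$ such that the following holds for all large $n$ and all $n^{21/32}\le s\le n$. Some $n$-node graph has a set $S$ of at most $s$ nodes for which every $(1,3)$ $(S\times S)$-spanner has size at least $n^{1-\eps}\sqrt s$. If $s\le n^{2/3}$, this holds even for $(1,n^\eta)$ $(S\times S)$-spanners.
\end{theorem}

For sourcewise spanners we prove an upper and a lower bound (Section \ref{sec:source}). We restrict to $s\le n^{2/3}$, since for larger $s$ the all-pairs $(1,6)$ spanner of size $O(n^{4/3})$ \cite{BKMP10} is already sparser than $n\sqrt s$.

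\begin{theorem}\label{thm:upper} {\bf (sourcewise, upper bound)}
Let $k\ge3$ be an integer and $\nu=2k+1-\frac2{k-1}$. Given $S\subseteq V$ with $1\le|S|=s\le n^{2/3}$, one can compute in polynomial time a $(1,2k)$ $(S\times V)$-spanner of size $O\big(kn\sqrt s\,(n/s^{3/2})^{1/\nu}\log^2 n\big)$.
\end{theorem}

\begin{theorem}\label{thm:lower} {\bf (sourcewise, lower bound)}
For every $\eps>0$ there is $\eta>0$ such that the following holds for all large $s\le n^{2/3}$ and all integers $1\le k\le s^{\eta}$. Some $n$-node graph has a set $S$ of at most $s$ nodes for which every $(1,2k+1)$ $(S\times V)$-spanner has size at least
\[
n s^{1/2-\eps}\,\min\{n/s^{3/2},\,s^{1/84}\}^{1/(2k+1)}.
\]
\end{theorem}

So $n\sqrt s$ is the right sourcewise bound for logarithmic stretch and all $s\le n^{2/3}$. When $s=n^c$ for a fixed $0<c<2/3$, no constant stretch achieves it. For $s\ge n^{84/127}$ the two theorems agree up to a factor $n^{o(1)}$, except for the term $\frac{2}{k-1}$ in $\nu$.

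We outline the lower bounds. Write $p=d^4$ and $n=\ell d^3$. We want $d^4$ shortest paths that cross $\ell$ dense bipartite graphs, each on about $d^3$ nodes, and that share no edge of these graphs. In the usual lattice constructions, a path repeats one step many times, and convexity makes it expensive to change the step. Repeating a step $\ell$ times multiplies the range of every coordinate by $\ell$. This makes the layers too wide for a tight bound.

We put the extra range to use. Each coordinate gets a slope in $\{0,\dots,\ell r-1\}$. The path advances by the slope divided by $\ell$ and rounded down about $\ell$ times, and by the full slope only a few times. Both kinds of step fit into a range of about $\ell r$, so there are as many slopes as positions. We view the slopes as a \emph{key}, the steps as \emph{reads} of its digits, and the graph as a nondeterministic program. The leading digits can be read often, and the trailing ones rarely. The program takes the trailing digits into account only at the two ends of a long stage, yet every dense edge inside the stage depends on the entire key.

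One obstacle remains. Reads are enforced by long subdivided edges, so the program can afford them only while its memory is small, and the memory must be large at a dense layer. We solve this with a \emph{cache}. Position-dependent edge lengths copy some digits into the slopes of short coordinates, where they are cheap to read. These coordinates are restored afterwards, so they can carry digits of their own as well.

For the upper bound, a path with many high-degree nodes is routed through a small hitting set. That set then acts as a smaller set of sources for the rest of the path.

\subsection{Related Work}

Coppersmith and Elkin \cite{CE06} introduced exact pairwise preservers and showed that $O(n)$ edges suffice for $p=O(\sqrt n)$. After progress by Chen, Chen, Tan and Yang \cite{CCTY26}, Green-Maimon and Parter \cite{GP26} obtained preservers of size $O(n+(np\log n)^{2/3})$. This is polynomially below $np^{1/4}$ when $p=n^c$ with $0<c<4/5$, so Theorem \ref{thm:pairwise} cannot hold for all $p$. It also fails for near-additive spanners: for any fixed $\alpha>1$, size $n^{o(1)}(n+p)$ is possible \cite{KP22}.

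Lower bounds for additive pairwise spanners are due to Woodruff \cite{Woo06}, to Abboud and Bodwin \cite{AB16,AB17}, and to Bodwin and Hoppenworth \cite{BH22}. The last paper shows that linear size is impossible for constant additive stretch and $p=\omega(\sqrt n)$. The closest work to ours is the $n^{4/3-o(1)}$ bound of \cite{AB17}.

For $(1,2k)$ sourcewise spanners and constant $k$, the bound of \cite{CGK13} is $O(n\sqrt s\,(n/\sqrt s)^{1/(2k+1)})$. Parter \cite{Par14} improved it to $\tO(n\sqrt s\,(n/s)^{1/(2k+2)})$ and proved a lower bound of $\Omega(ns^{1/(k+1)})$. For stretch $6$, Kavitha \cite{Kav17} obtained $\tO(n^{6/5}s^{1/5})$, and \cite{CCTY26} obtained $O(n^{13/12}s^{1/2})$ and, for $s\le n^{5/9}$, $O(n^{32/29}s^{12/29})$. Theorem \ref{thm:upper} gives $\tO(n^{7/6}s^{1/4})$. This is polynomially below Kavitha's bound for all $s\le n^{2/3-\Omega(1)}$, and below the other bounds listed here once $s\ge n^{2/5}$.

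Several of our ingredients are borrowed. Placing gadgets in series on rigid paths, so that their errors add up, is the method of \cite{AB16,AB17}. Forcing paths by convexity goes back to \cite{Beh46,Hes03,CE06}. Our dense layers use a sum-of-squares check in the spirit of the nearly complete Ruzsa--Szemer\'edi graphs of \cite{AMS12}. Borrowing and restoring a register is the idea behind catalytic computation \cite{BCKLS14}. Section \ref{sec:many} takes a product with Woodruff's graph \cite{Woo06}. Lemma \ref{lem:tails} is a hitting-set version of the iterated suffix argument of \cite{CGK13}; related arguments appear in \cite{Par14,Kav17,CCTY26}.

\section{Programs and Their Graphs}\label{sec:programs}

This section contains the two tools common to all our lower bounds. Let $[h]=\{0,\dots,h-1\}$. Fix an integer $g\ge1$ and an integer $t$ that is large in terms of $g$. We write $X\lesssim Y$ if $X\le t^{C}Y$ for an absolute constant $C$, which in particular does \emph{not} depend on $g$. Any factor depending only on $g$ is at most $t$. Set
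\[
d=t^{84g},\qquad q=t^{18g},\qquad r=t^{7g},\qquad B=\lfloor t^{1/g}\rfloor .
\]
Let $\ell$ be a power of $t$ with $1\le\ell\le t^{4g}=d^{1/21}$, so that $\ell r^2\le q$. Let $m$ be an integer with $36g\le m\le 84g$.

A \emph{key} is a vector $\omega\in[\ell r]^{12}\times[t]^m$. There are $K=d\,\ell^{12}t^m$ keys. The \emph{digits} of a key are the base-$t$ digits of its entries. The $84g$ digits of $\lfloor\omega_1/\ell\rfloor,\dots,\lfloor\omega_{12}/\ell\rfloor$ are called \emph{fast}.

A \emph{program} consists of finite sets of memory states $\cM_0,\dots,\cM_N$ and a fixed sequence of $N$ instructions, the $i$-th of which leads from $\cM_{i-1}$ to $\cM_i$. The instructions and their \emph{prices} are as follows.
\begin{itemize}
\item A \emph{move} (price $1$) is an arbitrary relation between $\cM_{i-1}$ and $\cM_i$, independent of the key. So a move may compute, guess, erase, or require a condition.
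\item A \emph{read} appends a specified digit of the key to the state, and $\cM_i=\cM_{i-1}\times[t]$. A \emph{slow read} (price $\ell^2r^2$) may specify any digit. A \emph{fast read} (price $\ell r^2$) must specify a fast digit.
\item A \emph{load} (price $\ell r^2$) names $36g$ fast digits. It is followed by a sequence consisting of moves and exactly one \emph{cached read} (price $1$) of each named digit, and then by an \emph{unload} (price $\ell r^2$). Loads and unloads leave the state unchanged.
\end{itemize}
A program may contain at most $B$ slow reads, and at most $B\ell$ fast reads and loads in total. Its \emph{weight} is $\sum_i \mathrm{price}_i\cdot\max\{|\cM_{i-1}|,|\cM_i|\}$. A \emph{run on $\omega$} is a sequence of states $\sigma_i\in\cM_i$, $0\le i\le N$, that obeys all instructions when the key is $\omega$.

The graph of a program will have \emph{layers} $V_i=\Xi\times\cM_i$, where $\Xi\subseteq\mathbb Z^{12+m}$ is a set of \emph{positions}. Instruction $i$ becomes a block of edges and inner nodes between $V_{i-1}$ and $V_i$. The block of a move has an edge from $(x,\sigma)$ to $(x,\sigma')$ for each $x\in\Xi$ and each $(\sigma,\sigma')$ in the relation. The graph is undirected; \emph{forward} means in the direction from $V_0$ to $V_N$.

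\begin{lemma}\label{lem:graph}
A program of weight $W$ has a graph of this form with $\lesssim KW$ nodes and $|\Xi|\lesssim K$, a set $\Xi_0\subseteq\Xi$ of $K$ start positions, and offsets $o_i(\omega)\in\mathbb Z^{12+m}$ with $o_0(\omega)=0$, such that the following holds for every $x\in\Xi_0$, every key $\omega$ and every run $(\sigma_i)$ on $\omega$.
\begin{enumerate}
\item {\bf (canonical path)} Some shortest path from $(x,\sigma_0)\in V_0$ to $(x+o_N(\omega),\sigma_N)\in V_N$ passes in order through the nodes $(x+o_i(\omega),\sigma_i)\in V_i$.
\item {\bf (rigidity)} Let $Q$ be a simple path with the same endpoints that is longer by $\beta<t$. Then $Q$ meets $V_i$ only at position $x+o_i(\omega)$. It crosses each block other than a move exactly once, changing the state as the instruction prescribes for $\omega$. It traverses exactly $\beta/2$ edges backward, all of them in moves.
\end{enumerate}
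\end{lemma}

\begin{proof}
Call the first $12$ coordinates \emph{strong} and the other $m$ \emph{weak}. Let $(\lambda_j,R_j)=(t^6,\ell r)$ if $j$ is strong and $(\lambda_j,R_j)=(t,t^2)$ if $j$ is weak. Define
\[
\Xi=[t^2\ell r]^{12}\times[4Bt]^m,\qquad \Xi_0=[\ell r]^{12}\times\{t,\dots,2t-1\}^m .
\]
Then $|\Xi_0|=K$. Also $|\Xi|\lesssim K$, because $B^m\le t^{84}$.

\smallskip\noindent\emph{Tests.}
Each block other than a move is a series of \emph{tests}. A test joins two consecutive sublayers, each of which is a product of $\Xi$ with a set of states. It is specified by a coordinate $j$ and an integer threshold $1\le\theta<R_j$. If $j$ is strong, the test may also have a side effect, given by a weak coordinate $i$ and integers $|\xi|<t^2$ and $|\zeta|<t$. Without a side effect we put $\xi=\zeta=0$.

Consider a node of the first sublayer, with position $y$, and an \emph{answer} $\alpha\in\{0,1\}$. We create an arc from this node to position $y+\alpha(\mathbf 1_j+\zeta\mathbf 1_i)$ of the second sublayer, provided this position lies in $\Xi$. Here $\mathbf 1_j$ is a unit vector. The arc has length
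\begin{equation}\label{eq:length}
5\lambda_jR_j+\alpha\big(\lambda_j(2\theta-1)+2t\xi y_i\big),
\end{equation}
and is realized as a path with that many edges on new inner nodes. Since $|2t\xi y_i|\le 8t^5$, the length is between $4\lambda_jR_j$ and $8\lambda_jR_j$.

Let $h$ be a power of $t$, and let the function $f$ extract one base-$t$ digit whose place value is at least $h$. A \emph{sweep} of coordinate $j$ for $f$ with step $h$ is the series of tests with thresholds $\theta=h,2h,\dots,R_j-h$. To each of these tests we attach the number $\Delta=f(\theta)-f(\theta-h)$. Instructions are realized as follows.
\begin{itemize}
\item A slow or fast read of the digit $f(\omega_j)$ is a sweep of $j$ for $f$, with step $1$ or $\ell$ respectively. The new memory cell starts at $0$, and an arc with answer $\alpha$ adds $\alpha\Delta$ to it modulo $t$.
\item A load assigns a different weak coordinate $i$ to each named digit $f(\omega_j)$. For each of these digits it makes a sweep of $j$ for $f$ with step $\ell$ and side effects $(\xi,\zeta)=(t\Delta,0)$ on $i$.
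\item The cached read of that digit is a sweep of $i$ for the digit $\lfloor\cdot/t\rfloor$ with step $t$. It fills a new cell as above.
\item The unload repeats the sweeps of the load with $(\xi,\zeta)=(-t\Delta,-\Delta)$.
\end{itemize}
Arcs change the state in no other way. A sweep uses $\lesssim R_j^2/h$ nodes per position and state. This is $\lesssim$ the price of its instruction, so the graph has $\lesssim KW$ nodes.

\smallskip\noindent\emph{The canonical path.}
Fix $x$, $\omega$ and a run. For the analysis we keep a vector $\mu$ of \emph{slopes}, initially equal to $\omega$. The \emph{correct} answer $\alpha^*$ to a test is $1$ if $\mu_j\ge\theta$ and $0$ otherwise. After the test, $\mu_i$ increases by $\alpha^*\xi$. The canonical path starts at $(x,\sigma_0)$, follows the run at moves, and answers every test correctly.

Within a sweep, the partial sums of $\alpha^*\Delta$ telescope. They are values of $f$, so they lie in $[t]$, and the total is $f(\mu_j)$. Strong slopes never change. Hence loading a digit of value $a$ changes $\mu_i$ from $\omega_i$ to $\omega_i+ta$. The cached read then returns $a$ and increases coordinate $i$ of the position by $a$. The unload undoes both changes. So all reads return the right digit, and the displacement of the path depends only on $\omega$. This defines the offsets. Note that weak slopes always satisfy $|\mu_i|<t^2$, and that $0\le\mu_j<R_j$ whenever $j$ is tested.

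The path stays inside $\Xi$. Indeed, a strong coordinate increases by at most $1$ per test, and it is tested at most $B\ell r+72gB\ell r$ times. A weak coordinate increases by less than $t$ per slow read. From a load to the end of its unload, it stays within $t-1$ of its value before the load.

\smallskip\noindent\emph{A potential.}
Consider a layer or sublayer. Let $\Lambda$ be the length of the canonical path up to it, let $y^*$ be the position of that path there, and let $\mu$ be the current slopes. Give every node with position $y$ in this sublayer the potential
\[
\phi=\Lambda+2\sum_j\lambda_j\mu_j\,(y_j-y^*_j).
\]
The \emph{slack} of a traversal of an arc or of a move edge is its length minus the increase in $\phi$. A move edge has slack $0$ forward and $2$ backward.

Now take an arc of a test, leaving position $y$ with answer $\alpha$, and let $\mu_i'=\mu_i+\alpha^*\xi$. Along it, $\phi$ increases by
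\[
5\lambda_jR_j+\alpha^*\big(\lambda_j(2\theta-1)+2t\xi y_i^*\big)+2t\alpha^*\xi(y_i-y_i^*)+2(\alpha-\alpha^*)(\lambda_j\mu_j+t\zeta\mu_i').
\]
Subtracting this from \eqref{eq:length}, we find that its forward slack is
\[
(\alpha-\alpha^*)\Big(\lambda_j(2\theta-1-2\mu_j)+2t(\xi y_i-\zeta\mu_i')\Big).
\]
This is $0$ for a correct answer. For a wrong answer, $(\alpha-\alpha^*)(2\theta-1-2\mu_j)$ lies between $1$ and $2R_j$. The term $2t(\xi y_i-\zeta\mu_i')$ has absolute value at most $10t^5$, and it vanishes unless $\lambda_j=t^6$. So a wrong answer has slack between $t$ and $3\lambda_jR_j$. The backward slack of any arc is twice its length minus its forward slack, which is at least $5\lambda_jR_j\ge t$.

A simple path between the two endpoints traverses only whole arcs. Its length exceeds that of the canonical path by its total slack. All slacks are nonnegative, so the canonical path is a shortest path. If the total slack is $\beta<t$, then no arc is used backward and no answer is wrong. The arcs of a test separate the two endpoints, so each test is crossed exactly once. Move edges do not change the position. The rigidity property follows.
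\end{proof}

Call a sequence of consecutive instructions \emph{clean} for such a path $Q$ if $Q$ uses none of its edges backward. In that case $Q$ passes through the sequence once and never returns to it, and the states it meets there form a run of the sequence on $\omega$.

The second tool is a subprogram in which many moves each depend on the entire key.

\begin{lemma}\label{lem:stage}
Let $m=84g-12\log_t\ell$, so that $K=d^2$, and let $1\le\ell'\le\ell$. There is a sequence of instructions, called a \emph{stage with $\ell'$ rounds}, that has one initial state, one final state and $\ell'$ designated \emph{central moves}, and satisfies the following.
\begin{enumerate}
\item It has exactly one run on each key.
\item The two states of this run before and after any given central move determine the key.
\item It has $O(g)$ slow reads, of total weight $\lesssim \ell^2t^{-4g}d$, and $O(g\ell')$ other instructions, of total weight $\lesssim\ell' d$.
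\end{enumerate}
\end{lemma}

\begin{proof}
Split the fast digits into vectors $a,b\in[t]^{18g}$ and $v\in[t]^{48g}$. Split the other $84g$ digits into vectors $z_0,e\in[t]^{18g}$ and $y_0\in[t]^{48g}$. Pad $v$ and $y_0$ with one zero digit. We identify $[t]^{48g+1}$ with the integers modulo $t^{48g+1}$ and write $\oplus$ for addition of these residues. On vectors, $+$ denotes coordinatewise addition without carries.

A vector $w\in[t]^{18g}$ can be viewed as a pair $\hat w=(w_1,w_2)\in[t^{9g}]^2$. With $A=2\ell t^{9g}$, define
\[
\code(w)=w_1+Aw_2+A^2(w_1^2+w_2^2).
\]
A sum of at most $2\ell$ codes is less than $4\ell t^{18g}A^2\le16t^{48g}<t^{48g+1}$. Moreover, $\sum w_1$ and $\sum w_2$ are both less than $A$. Hence the residue of such a sum determines $\sum\hat w$ and $\sum\|\hat w\|^2$.

The stage begins by setting two registers $y:=y_0$ and $z:=z_0$ with slow reads. It then repeats the following round $\ell'$ times. Guessed vectors are not stored, except for $b'$.
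\begin{enumerate}
\item[(a)] In one move, guess $e'\in[t]^{18g}$, set $c_z:=2\langle e',z\rangle+\|e'\|^2$, and set $y:=y\oplus\code(e')$.
\item[(b)] Compute $c_y:=2\langle v,y\rangle+\|v\|^2$ with fast reads, holding one digit of $v$ at a time.
\item[(c)] Load the digits of $a$ and $b$. Copy $a$ into the memory with cached reads.
\item[(d)] (Central move.) Erase $a$, and guess $b',e^\circ\in[t]^{18g}$ and $v'\in[t]^{48g+1}$. Store $b'$. Add $v'$ to $y$, $\|v'\|^2$ to $c_y$, $e^\circ$ to $z$, and $\|e^\circ\|^2$ to $c_z$.
\item[(e)] Using cached reads, require $b'=b$. Erase $b'$ and unload.
\item[(f)] With fast reads, one digit at a time, subtract $2\langle v,y\rangle$ from $c_y$ and then $v$ from $y$. Require $c_y=0$ and $y\in[t]^{48g+1}$.
\item[(g)] In one move, guess $e''\in[t]^{18g}$, subtract $2\langle e'',z\rangle$ from $c_z$ and then $e''$ from $z$, and set $y:=y\oplus\code(e'')$. Require $c_z=0$ and $z\in[t]^{18g}$.
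\end{enumerate}
After the last round, the stage erases $z$ and copies $e$ into the memory with slow reads. It then requires $y=y_0\oplus2\ell'\code(e)$, using slow reads of one digit of $y_0$ at a time. Finally it erases everything.

Consider any run. At the check in (f) we have $c_y=\|v'-v\|^2$. Hence $v'=v$, and steps (b)--(f) together leave $y$ unchanged. The final check therefore says that the $2\ell'$ vectors $w$ guessed in steps (a) and (g) satisfy $\sum\code(w)\equiv2\ell'\code(e)$. So $\sum\hat w=2\ell'\hat e$ and $\sum\|\hat w\|^2=2\ell'\|\hat e\|^2$, which gives $\sum\|\hat w-\hat e\|^2=0$. Thus $e'=e''=e$ in every round. It follows that $c_z=\|e^\circ-e\|^2$ at the check in (g). Hence $e^\circ=e$, and each round leaves $z$ unchanged. All guesses are now determined, and these guesses do pass every check. This proves the first claim.

Just before the central move of round $i$, the memory contains $a$, $z_0$ and $y_0\oplus(2i-1)\code(e)$. Just after it, the memory contains $b$, and the two registers have increased by $v$ and $e$. These data determine the key, which proves the second claim.

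The coordinates of $y$ and $z$ stay between $-t$ and $2t$, and we may restrict $c_y$ and $c_z$ to absolute value at most $t^3$. So the number of states is $\lesssim t^{66g}=d/q$ unless $a$ or $b'$ is in the memory. In that case it is $\lesssim d$, and the instruction has price $1$. Thus a slow read has weight $\lesssim\ell^2r^2d/q=\ell^2t^{-4g}d$. Every other instruction has weight $\lesssim d$, because $\ell r^2\le q$.
\end{proof}

Put $M=\lfloor t^{1/(2g)}\rfloor$. Any $M$ stages in series respect the limits on reads and loads, so they form a program. The edges of a canonical path that lie in central moves are its \emph{central edges}.

We choose $t$ in the same way in all applications. Let $C\ge1$ be an absolute constant that is valid for the $\lesssim$ bounds in Lemmas \ref{lem:few}, \ref{lem:many} and \ref{lem:source} below. Given a large target value $D$ for $d$, we take $t=\lfloor D^{1/(84g+C)}\rfloor$. Then
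\begin{equation}\label{eq:round}
t^Cd\le D\le t^{C+1}d .
\end{equation}
The factors hidden by $\lesssim$ are thus $D^{O(1/g)}$, and we take $g$ large in terms of $\eps$. Graphs with fewer than $n$ nodes are padded with isolated nodes.

\section{Subsetwise Spanners}\label{sec:subset}

We prove Theorem \ref{thm:subset}, treating $s\le n^{2/3}$ and $s>n^{2/3}$ separately. In both cases $S=V_0\cup V_N$.

\subsection{At Most $n^{2/3}$ Terminals}

Let the program consist of $M$ stages with $\ell$ rounds each, and let $G$ be its graph.

\begin{lemma}\label{lem:few}
$G$ has $\lesssim\ell d^3$ nodes, $|S|\lesssim d^2$, and every $(1,M)$ $(S\times S)$-spanner $H$ of $G$ has at least $\ell d^4$ edges.
\end{lemma}

\begin{proof}
Since $\ell\le t^{4g}$ and $M\le t$, the program has weight $\lesssim\ell d$. The first two claims follow from Lemma \ref{lem:graph} with $K=d^2$.

There is one canonical path for each of the $d^4$ choices of a start position $x$ and a key $\omega$. A central edge determines $\omega$ by Lemma \ref{lem:stage}, and its position $x+o_i(\omega)$ then determines $x$. So no two canonical paths share a central edge.

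Fix a canonical path, and let $Q$ be a shortest path in $H$ between its endpoints. By rigidity, $Q$ has at most $M/2$ backward edges, so some stage is clean. That stage has only one run on $\omega$, and $Q$ has the same positions as the canonical path. Hence $Q$ contains all $\ell$ central edges of the canonical path in this stage. Summing over the canonical paths gives the bound.
\end{proof}

Suppose $n^{21/32}\le s\le n^{2/3}$. Put $D=\sqrt s$, so that $D^3\le n\le D^{3+1/21}$, and choose $t$ as in \eqref{eq:round}. Then $|S|\le t^Cd^2\le s$. Let $\ell\le t^{4g}$ be the largest power of $t$ with $t^C\ell d^3\le n$; the value $\ell=1$ qualifies. Either $n<t^{C+1}\ell d^3$ or $\ell=d^{1/21}$, and in both cases $n\lesssim\ell d^3$. Therefore $n\sqrt s\lesssim\ell d^4$. Also $M\ge n^\eta\ge3$ for some $\eta>0$ depending only on $g$. This proves Theorem \ref{thm:subset} in this range.

\subsection{More Than $n^{2/3}$ Terminals}\label{sec:many}

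Take $\ell=1$ and a program of two stages with one round each. Let $F\ge1$ be an integer, and add two cells $h_1,h_2\in[F]$ to every state. The central move of stage $i$ may overwrite $h_i$ with any value. Otherwise the two cells never change. Let $G$ be the graph of this program.

\begin{lemma}\label{lem:many}
$G$ has $\lesssim F^2d^3$ nodes, $|S|\lesssim F^2d^2$, and every $(1,3)$ $(S\times S)$-spanner $H$ of $G$ has at least $F^3d^4$ edges.
\end{lemma}

\begin{proof}
Every set of states has grown by a factor $F^2$, which gives the first two claims. A canonical path is specified by $x$, $\omega$, the initial cells $(h_1,h_2)$ and the final cells $(h_1',h_2')$. So there are $F^4d^4$ of them. The first central edge of the path determines all these data except $h_2'$, and the second determines all except $h_1$. Each central edge therefore lies on exactly $F$ canonical paths.

Let $Q$ be a shortest path in $H$ between the endpoints of a canonical path. It has at most one backward edge, so one stage is clean. If this is the first stage, $Q$ enters it with $(h_1,h_2)$ and leaves it with $(h_1',h_2)$, because no later edge changes the first cell. If it is the second stage, $Q$ leaves it with $(h_1',h_2')$ and enters it with $(h_1',h_2)$, because no earlier edge changes the second cell. In either case $H$ contains a central edge of the canonical path. Hence $H$ has at least $F^4d^4/F$ edges.
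\end{proof}

Suppose $s>n^{2/3}$, and assume $\eps<1/3$. Replacing $s$ by $\min\{s,n^{1-\eps}\}$ loses a factor of at most $n^{\eps/2}$, so we may assume that $D=n/s$ is large. Choose $t$ as in \eqref{eq:round} and put $F=\lfloor\sqrt s/D\rfloor\ge1$. Then $G$ has at most $F^2D^3\le n$ nodes and $|S|\le F^2D^2\le s$. Moreover $n\sqrt s=Ds^{3/2}\lesssim F^3d^4$. This completes the proof of Theorem \ref{thm:subset}.

\section{Sourcewise Spanners}\label{sec:source}

We first give the algorithm of Theorem \ref{thm:upper}, which is independent of Section \ref{sec:programs}. We then prove Theorem \ref{thm:lower}.

\subsection{A Sparser Sourcewise Spanner}

Set $\gamma=(n/s^{3/2})^{2/\nu}\ge1$ and $D=\sqrt{s\gamma}$. Our goal is size $O(knD\log^2n)$. Call a node \emph{heavy} if its degree is at least $D$. The spanner $H$ starts with all edges that have a non-heavy endpoint; there are at most $nD$ of them. From then on, adding a path costs at most as many new edges as the path has heavy nodes.

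Let $\dist_L(u,v)$ be the least length of a $u$-$v$ walk with at most $L$ heavy nodes, counted with multiplicity. When it is finite, fix a path $\rho_L(u,v)$ attaining it; dynamic programming finds one. No node $c$ is adjacent to four heavy nodes of such a path. Otherwise, going through $c$ from the first of them to the last would shorten the walk without increasing its number of heavy nodes. The same holds for shortest paths of $G$. So any $x$ heavy nodes on such a path have at least $xD/3$ neighbors in total. By the greedy hitting-set algorithm, $O(n\log n/(xD))$ nodes suffice to hit polynomially many neighborhoods of this size.

\begin{lemma}\label{lem:tails}
Given $A\subseteq V$ and integers $j,L\ge1$, one can add $O(jn+j|A|L^{1/j}n\log n/D)$ edges to $H$ in polynomial time so that $\dist_H(u,v)\le\dist_L(u,v)+2j$ for all $(u,v)\in A\times V$.
\end{lemma}

\begin{proof}
For $0\le i\le j$ let $x_i=\lceil(L+j+1)^{i/j}\rceil$, so that $x_{i+1}/x_i=O(L^{1/j})$. The \emph{$i$-tail} of a pair $(u,v)\in A\times V$ with $\dist_{L+i}(u,v)<\infty$ is the shortest suffix of $\rho_{L+i}(u,v)$ with $x_i$ heavy nodes. If there is no such suffix, the tail is the whole path and we call it \emph{short}. All $j$-tails are short, and all $0$-tails are already in $H$.

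For each $i<j$, compute a set $T_i$ of $O(n\log n/(x_iD))$ nodes that contains a neighbor of every $i$-tail that is not short. For each node with a neighbor in $T_i$, add one edge to such a neighbor. Also add the $(i+1)$-tails of all pairs in $A\times T_i$. This costs $\sum_{i<j}(n+|A||T_i|x_{i+1})$ edges, which is within the stated bound.

We show by downward induction on $i$ that $\dist_H(u,v)\le\dist_{L+i}(u,v)+2(j-i)$ whenever $H$ contains the $i$-tail of $(u,v)$. This is clear if the tail is short. Otherwise $i<j$, and $H$ has an edge from some node $w$ of the tail to some $c\in T_i$. Let $a$ and $b$ be the lengths of $\rho_{L+i}(u,v)$ before and after $w$. Then $\dist_{L+i+1}(u,c)\le a+1$, and $H$ contains the $(i+1)$-tail of $(u,c)$. By induction,
\[
\dist_H(u,v)\le\dist_H(u,c)+1+b\le a+b+2(j-i).
\]
The case $i=0$ is the lemma.
\end{proof}

The algorithm first applies Lemma \ref{lem:tails} with parameters $(S,k,L_0)$, where $L_0=\lceil\gamma^k\rceil$. It then fixes a shortest path for every connected pair in $S\times V$, and does the following for each $L=L_0,2L_0,4L_0,\dots$ up to $n$.
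\begin{itemize}
\item Compute a set $A_L$ of $O(n\log n/(LD))$ nodes that contains a neighbor of every fixed path with more than $L$ heavy nodes.
\item Add $\rho_{2L+1}(u,c)$ to $H$ for all $(u,c)\in S\times A_L$ for which it exists.
\item Apply Lemma \ref{lem:tails} with parameters $(A_L,k-1,2L+1)$.
\end{itemize}

\begin{lemma}\label{lem:stretch}
For all $(u,v)\in S\times V$ we have $\dist_H(u,v)\le\dist_G(u,v)+2k$.
\end{lemma}

\begin{proof}
If the fixed $u$-$v$ path has at most $L_0$ heavy nodes, the first application of Lemma \ref{lem:tails} suffices. Otherwise its number of heavy nodes lies in $(L,2L]$ for one of the values $L$, and some $c\in A_L$ is adjacent to a node $w$ of the path. Then $\dist_{2L+1}(u,c)\le\dist_G(u,w)+1$ and $\dist_{2L+1}(c,v)\le\dist_G(w,v)+1$. Hence
\[
\dist_H(u,v)\le\dist_{2L+1}(u,c)+\dist_{2L+1}(c,v)+2(k-1)\le\dist_G(u,v)+2k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:size}
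$H$ has $O(knD\log^2n)$ edges.
\end{lemma}

\begin{proof}
Since $s\gamma=D^2$, the first application of Lemma \ref{lem:tails} adds $O(knD\log n)$ edges. For each of the $O(\log n)$ values of $L$, the paths $\rho_{2L+1}(u,c)$ add $O(s|A_L|L)=O(nD\log n)$ edges, and Lemma \ref{lem:tails} adds
\[
O\Big(kn+\frac{kn^2\log^2n}{D^2L^{(k-2)/(k-1)}}\Big)
\]
edges. As $k\ge3$, the fractions decrease geometrically. The first of them is $O(knD\log^2n)$, because
\[
L_0^{(k-2)/(k-1)}\ge\gamma^{k(k-2)/(k-1)}=\gamma^{(\nu-3)/2}=n/D^3.\qedhere
\]
\end{proof}

Lemmas \ref{lem:stretch} and \ref{lem:size} together give Theorem \ref{thm:upper}.

\subsection{A Sourcewise Lower Bound}

We return to the notation of Section \ref{sec:programs}. Let $1\le k<M$, let $F\ge1$ be an integer, and let $\gamma\ge1$ be a power of $t$ with $\gamma^{2k+1}\le t^{4g}$. Put $\ell=\gamma^k$.

We modify the stage of Lemma \ref{lem:stage}. The last $\log_t\gamma$ digits of $z_0$ are no longer part of the key. Accordingly $m=84g-12\log_t\ell-\log_t\gamma\ge36g$ and $K=d^2/\gamma$. The stage guesses these digits when it initializes $z$. When it erases $z$, it appends the last $\log_t\gamma$ digits of $z$ to a list in the memory, called the \emph{address}. Entries of the address are never changed. The proof of Lemma \ref{lem:stage} shows that there is exactly one run for each key, incoming address and guess $w\in[\gamma]$, and that this run appends $w$. It also shows that the states around a central move determine the key, the incoming address and $w$.

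The program has a single initial state. Its first move guesses a number in $[F]$ as the first entry of the address. Then come stages $0,1,\dots,k$, where stage $i$ has $\gamma^{k-i}$ rounds. Let $G$ be the graph of this program, and let $S$ consist of the $d^2/\gamma$ nodes of $V_0$ with a position in $\Xi_0$.

\begin{lemma}\label{lem:source}
$G$ has $\lesssim F\gamma^{k-1}d^3$ nodes, and every $(1,2k+1)$ $(S\times V)$-spanner $H$ of $G$ has at least $F\gamma^{k-1}d^4$ edges.
\end{lemma}

\begin{proof}
In stage $i$, the address multiplies the number of states by $F\gamma^i$ until $z$ is erased, and by $F\gamma^{i+1}$ during the final check. So the stage has weight
\[
\lesssim F\gamma^i\cdot\gamma^{k-i}d+F\gamma^{i+1}\cdot\gamma^{2k}t^{-4g}d\le 2F\gamma^kd .
\]
There are at most $t$ stages and $K=d^2/\gamma$, so Lemma \ref{lem:graph} gives the bound on the nodes.

A canonical path is specified by $x$, $\omega$ and the final address. There are $K^2F\gamma^{k+1}=F\gamma^{k-1}d^4$ of them. A central edge in stage $i$ determines all these data except the last $k-i$ entries of the address. It therefore lies on exactly $\gamma^{k-i}$ canonical paths.

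Fix a canonical path, and let $Q$ be a shortest path in $H$ between its endpoints. Since $2k+1<t$, rigidity shows that $Q$ has at most $k$ backward edges. So some stage $i$ is clean. The address with which $Q$ leaves this stage is a prefix of the final address, because no later edge changes its entries. Hence $Q$ follows the same run as the canonical path in stage $i$, and $H$ contains all $\gamma^{k-i}$ central edges of the canonical path in that stage. Let the canonical path charge $\gamma^{i-k}$ to each of them. Every canonical path charges $1$ in total, and every edge of $H$ receives at most $1$. The lemma follows.
\end{proof}

To prove Theorem \ref{thm:lower}, set
\[
\Psi=\min\{n/s^{3/2},s^{1/84}\},\qquad\Gamma=\Psi^{2/(2k+1)},\qquad D=\sqrt{s\Gamma}.
\]
Then $\sqrt s\le D\le s$, $\Gamma^{k-1}D^3=s^{3/2}\Psi\le n$, and $\Gamma^{2k+1}\le s^{1/42}\le D^{1/21}$. Choose $t$ as in \eqref{eq:round}. If $\eta$ is small in terms of $g$, then $k<M$.

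Let $\gamma$ be the largest power of $t$ with $\gamma\le\Gamma$ and $\gamma^{2k+1}\le d^{1/21}$. By \eqref{eq:round} we have $\Gamma\le t^{1+(C+1)/63}\gamma\le t^{2C}\gamma$. Hence $|S|=d^2/\gamma\le D^2/\Gamma=s$. Let $F$ be the largest integer with $t^CF\gamma^{k-1}d^3\le n$. It is positive, since $t^C\gamma^{k-1}d^3\le\Gamma^{k-1}D^3\le n$. By Lemma \ref{lem:source}, every spanner has at least $nd/(2t^C)\ge nD/t^{2C+2}$ edges. As $D=\sqrt s\,\Psi^{1/(2k+1)}$, Theorem \ref{thm:lower} follows.

\section{Pairwise Spanners}\label{sec:pairwise}

\begin{proof}[Proof of Theorem \ref{thm:pairwise}]
Put $s=\sqrt p$, so that $n^{21/32}\le s\le n^{2/3}$. Take $G$ and $S$ from Theorem \ref{thm:subset} and let $\cP=S\times S$. Then $|\cP|\le p$, and every $(1,n^\eta)$ $\cP$-spanner has at least $n^{1-\eps}\sqrt s=n^{1-\eps}p^{1/4}$ edges.
\end{proof}

Every graph has a $(1,6)$ $\cP$-spanner of size $O(n|\cP|^{1/4})$ \cite{Kav17,Bod22} and an all-pairs $(1,6)$ spanner of size $O(n^{4/3})$ \cite{BKMP10}. The worst-case size is monotone in $p$, so we obtain the following.

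\begin{corollary}
For $p\ge n^{21/16}$ and $6\le\beta\le n^{o(1)}$, the worst-case size of a sparsest $(1,\beta)$ spanner for at most $p$ pairs in an $n$-node graph is $n^{1\pm o(1)}\min\{p^{1/4},n^{1/3}\}$.
\end{corollary}

The two cases that were understood before, size $n$ at $p=\sqrt n$ and size $n^{4/3}$ at $p=n^{4/3}$, might suggest the general bound $n^{o(1)}(n+n^{4/5}p^{2/5})$. Theorem \ref{thm:pairwise} rules this out. At $p=n^{21/16}$ it would give the exponent $53/40$, while the true exponent is $85/64$.

\section{Conclusions}

We determined the optimal exponent of purely-additive pairwise spanners with stretch from $6$ to $n^{o(1)}$ for $p\ge n^{21/16}$, of $(1,2)$ subsetwise spanners for $s\ge n^{21/32}$, and of sourcewise spanners with logarithmic stretch for all $s$. In these ranges, the bounds of \cite{CGK13} are tight unless an all-pairs spanner is sparser.

Our results do not settle the pairwise problem for all $p$. The least $c>0$ such that $np^{1/4}$ is tight on the whole interval $[n^c,n^{4/3}]$ is at most $21/16$ by Theorem \ref{thm:pairwise} and at least $4/5$ by \cite{GP26}. Finding it is open. For sourcewise spanners with constant stretch $2k$, it remains to decide whether the term $\frac{2}{k-1}$ in Theorem \ref{thm:upper} can be removed.

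\end{document}
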